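# EXACT QUENCHING LAW AND TUNNELING AMPLITUDE OF A FERROMAGNETIC PARTICLE WITH MANY UNEQUAL SPINS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a ferromagnetic particle made of arbitrarily many unequal spins, with couplings from an integrable family that contains the rigid biaxial spin as its simplest member. We prove that the tunneling levels are exactly $E=\epsilon_0-2\Delta\epsilon\cos(S+\xi-\eta)\pi$ with $\Delta\epsilon>0$ throughout the range of quenching. Here $S$ is the sum of the spin magnitudes and $\eta$ is a field along the hard axis. For $\eta=O(\sqrt S)$ the amplitude $\Delta\epsilon$ is calculated in closed form, with the contribution of all spin waves. The relative error is $O(\ln S/S)$, uniformly in the number and sizes of the spins, also at the quenching points. Replacing an inhomogeneous particle by one rigid spin overestimates the tunneling exponentially.

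&nbsp;

A small ferromagnet with two easy directions is one of the few systems in which superpositions of macroscopically different states can be studied quantitatively [1]. The decisive quantity is the splitting of the ground doublet, and most of what is known about it concerns a single rigid spin with energy $K_1S_z^2+K_2S_y^2$. Its exponent and prefactor were found by Enz and Schilling [2] (see also [3, 4]), and its vanishing for half-integer spin was traced to the Berry phase in [5]. Liang, Müller-Kirsten and Zhou [6] wrote the levels in the tight-binding form $\epsilon_0-2\Delta\epsilon\cos(s+\xi)\pi$. They argued at one loop that the cosine vanishes while the amplitude does not. Garg [7] predicted the oscillation of the splitting with a hard-axis field, which was later observed in Fe$_8$ [8]. Keçecioğlu and Garg [9] proved that the zeros are exactly equidistant, and Ghassemi Tabrizi [10] recently proved that all of them are conical. A real particle, however, contains many spins, which need be neither equivalent nor parallel. Repeated ground-state crossings are found in such systems as well [11], but the single-spin results do not determine their tunneling amplitude.

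We show here that both the cosine law and the closed formula for $\Delta\epsilon$ extend to a family of non-rigid particles. The family is of Richardson–Gaudin type, and its integrability is known [12, 13]. The extensive part of its ground-state energy was obtained in [14], and the level crossings of its axially symmetric limit were studied in [15]. We use the rotated frame of [9] and the correspondence between Gaudin eigenvalues and differential equations with apparent singularities [16]. We also use a comparison with free bosons in the spirit of [17] and Bessel-type approximations [18]. All steps are derived below. The new results are the exact amplitude, eq. (13), and its evaluation, eq. (30).

The particle consists of $N$ spins of arbitrary magnitudes $s_i$, with $S=\sum s_i$, and has the Hamiltonian

$$H=-A^2-B^2-2\eta\Gamma,\qquad A=\sum a_iS_i^x,\quad B=\sum b_iS_i^y,\quad \Gamma=\sum a_ib_iS_i^z .\tag{1}$$

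The numbers $a_i>1$ are arbitrary, and $b_i=\sqrt{a_i^2-1}$. The easy axis is $x$ and the hard axis is $z$. Unless all $a_i$ agree, the total spin is not conserved. For $N=1$ and $\eta=0$, eq. (1) is the model of [6] up to a constant, with $K_1=a^2$, $K_2=1$ and $\lambda=K_2/K_1=a^{-2}$. The parity $P=(-1)^{S-\sum S_i^z}$ commutes with $H$. We denote the lowest level of parity $\pm1$ by $E_\pm$.

It is enough to treat $n=2S$ spins $\frac12$. In the $S^z$ basis the off-diagonal elements of $-H$ are $\frac12(a_ia_j\pm b_ib_j)>0$, and they connect all states of equal parity. By the Perron–Frobenius theorem the lowest state $|\pm\rangle$ of each parity is unique, has positive components and depends analytically on the parameters. It is therefore symmetric in spins with equal $a_i$, and a spin $s_i$ is recovered by giving $2s_i$ spins the same $a_i$. By continuity we may assume $a_1<\dots<a_n$ when convenient. We write $z_i=a_i^2$ and note that $m_i=\langle-|S_i^x|+\rangle>0$.

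We begin with the positions of the zeros. Introduce a rotated frame for each spin,

$$S_i^\parallel=\frac{S_i^x+b_iS_i^z}{a_i},\qquad S_i^\perp=\frac{b_iS_i^x-S_i^z}{a_i},$$

and put $\mathcal N=\sum S_i^\parallel$ and $B^\perp=\sum b_iS_i^\perp$. Then

$$-H=\mathcal N^2+2\eta\sum b_i^2S_i^\parallel+(B^\perp)^2+B^2+\{\mathcal N-\eta,\,B^\perp\}.\tag{2}$$

In the $S^\parallel$ basis, $(B^\perp)^2+B^2$ conserves $\mathcal N$ and has non-negative elements. The last term flips spin $i$ between the sectors $\mathcal N=\mu$ and $\mu+1$ with amplitude $(\mu+\frac12-\eta)b_i$. If none of these amplitudes vanishes, a sign depending only on $\mathcal N$ makes them all positive. The ground state is then unique by the Perron–Frobenius theorem, so $E_+\ne E_-$.

Now let $\eta=S-\frac12-\ell$ with $\ell\in\{0,\dots,n-1\}$. A rotation by $\pi$ about $x$ allows us to assume $\eta\ge0$, that is, $n\ge2\ell+1$. The space $V$ of states with at most $\ell$ reversed $S_i^\parallel$ is invariant. It contains the state with no reversed spin, which has positive components in the $S^z$ basis. If $E_+\neq E_-$, the ground state is a spectral projection of this state and lies in $V$. Having definite parity, it also lies in $PV$.

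But $V\cap PV=\{0\}$. Indeed, at each site the bra with $S_i^\parallel=-\frac12$ and its image under $P$ form a basis. A product of such bras contains at least $\ell+1$ factors of one kind, and so annihilates $V$ or $PV$. Hence

$$E_+=E_-\iff \eta=S-\tfrac12-\ell,\qquad \ell=0,1,\dots,2S-1.\tag{3}$$

To reach the amplitude we use the conserved quantities. Define

$$X=\sum\frac{a_iS_i^x}{z_i-u},\qquad Y=\sum\frac{b_iS_i^y}{z_i-u},\qquad Z=\sum\frac{a_ib_iS_i^z}{z_i-u}-\eta,$$

$$T(u)=(1-u)X^2-uY^2-Z^2 .\tag{4}$$

For large $u$ we have $T=-\eta^2+H/u+O(u^{-2})$. Put $(L_\alpha)=(X,Y,Z)$, $(g_\alpha)=(1-u,-u,-1)$ and $G_\alpha=g_\alpha L_\alpha$. Partial fractions give

$$[L_\alpha(u),L_\beta(v)]=-i\sum_\gamma\varepsilon_{\alpha\beta\gamma}\frac{G_\gamma(u)-G_\gamma(v)}{u-v},\tag{5}$$

and hence

$$[T(u),L_\beta(v)]=\frac{i}{u-v}\sum_{\alpha,\gamma}\varepsilon_{\alpha\beta\gamma}\{G_\alpha(u),G_\gamma(v)\}.\tag{6}$$

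It follows that $[T(u),T(v)]$ is a multiple of

$$\sum\varepsilon_{\alpha\beta\gamma}\{G_\beta(v),\{G_\alpha(u),G_\gamma(v)\}\}=\tfrac12\sum\varepsilon_{\alpha\beta\gamma}[[G_\beta(v),G_\gamma(v)],G_\alpha(u)].$$

This vanishes, because the inner commutator contains only $\alpha$-components of the spins. Thus $|\pm\rangle$ are eigenvectors of $T(u)$, with rational eigenvalues $t_\pm(u)$.

The right side of (6) is symmetric in $u$ and $v$. Take its matrix element between $\langle-|$ and $|+\rangle$ for $L_\beta=X$. This shows that $t_+-t_-$ is proportional to

$$x(u)=\langle-|X(u)|+\rangle=\sum \frac{a_im_i}{z_i-u},$$

which is positive on $[0,1]$. The whole splitting therefore depends on one number $\delta$:

$$t_+(u)-t_-(u)=\delta\,x(u),\qquad E_--E_+=\delta\sum a_im_i .\tag{7}$$

With each of the eigenvalues $t=t_\pm$ we associate the equation

$$(p\psi')'=\left(t(u)+\tfrac14\right)\psi,\qquad p=u(1-u).\tag{8}$$

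Its exponents are $0,0$ at $u=0$ and at $u=1$. At infinity the solutions behave as $u^{-1/2\pm\eta}$.

The remaining singular points are the $z_i$. Near one of them write $w=u-z_i$ and $L_\alpha=-q_\alpha S_i^\alpha/w+\Lambda_\alpha$, where $(q_\alpha)=(a_i,b_i,a_ib_i)$. Put $p_0=p(z_i)$. At $u=z_i$ we have $g_\alpha q_\alpha^2=p_0$, and $g_\alpha g_\beta q_\alpha q_\beta=-p_0q_\gamma$ for distinct $\alpha,\beta,\gamma$. Therefore

$$T=\frac{3p_0}{4w^2}+\frac{p'(z_i)/4-R}{w}+T_0+O(w),\tag{9}$$

where, with all functions taken at $z_i$,

$$R=2\sum_\alpha q_\alpha S_i^\alpha g_\alpha\Lambda_\alpha,\qquad T_0=\sum_\alpha\left[g_\alpha\Lambda_\alpha^2-2q_\alpha S_i^\alpha(g_\alpha\Lambda_\alpha)'\right].$$

By (5), $[\Lambda_\alpha,\Lambda_\beta]=-i(g_\gamma\Lambda_\gamma)'$ for cyclic indices. Together with the multiplication rule of the Pauli matrices, this gives the quadratic relation (cf. [13])

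$$R^2=p_0T_0.\tag{10}$$

The exponents at $z_i$ are $-\frac12$ and $\frac32$. Substituting $\psi=w^{-1/2}(1+c_1w+\dots)$ in (8) yields the two conditions $p_0c_1=R$ and $Rc_1=T_0$ on the eigenvalues. These are compatible by (10). No logarithm occurs, and the monodromy around $z_i$ is $-1$.

Let $\psi_0$ and $\psi_1$ be the solutions that are regular and equal to $1$ at $u=0$ and $u=1$, respectively. Their Wronskian $W=p(\psi_0\psi_1'-\psi_0'\psi_1)$ is constant. Up to regular terms,

$$\psi_1=W\psi_0\ln u\ \text{ near }0,\qquad \psi_0=W\psi_1\ln(1-u)\ \text{ near }1.$$

The monodromy around the interval $[0,1]$ thus has trace $2-4\pi^2W^2$. Deforming the loop to infinity across the $n$ points $z_i$, we find that the same trace equals $-2(-1)^n\cos2\pi\eta$. This is the exact quantization condition

$$\pi^2W^2=\cos^2(S-\eta)\pi .\tag{11}$$

By continuity it also holds for coinciding $a_i$. The Wronskians $W_\pm$ of the two states are analytic in $\eta$. Hence $\pi W_\pm=\sigma_\pm\cos(S-\eta)\pi$ with constant signs $\sigma_\pm$.

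Integrating the derivative of $p(\psi_0^+\psi_1^{-\prime}-\psi_0^{+\prime}\psi_1^-)$ and using (7), we obtain

$$W_--W_+=\delta\,\mathcal I,\qquad \mathcal I=\int_0^1x\,\psi_0^+\psi_1^-\,du .\tag{12}$$

At the fields (3) we have $t_+=t_-$ and $W_\pm=0$. There $\psi_0^+$ is a multiple of $\psi_1^-$, and $\mathcal I\ne0$. Since $\delta\neq0$ at neighboring fields, (12) forces $\sigma_+=-\sigma_-$. It then follows from (12) that $\mathcal I\neq0$ wherever the cosine is nonzero. So $\mathcal I$ has no zero for $|\eta|<S+\frac12$.

The overall sign is fixed by the range $\eta>S-\frac12$. There $E_->E_+$, because no crossing occurs and the ground state for $\eta\to\infty$ is fully polarized. We have proved that **for all spins, all $a_i>1$ and $|\eta|<S+\frac12$, the lowest level of parity $(-1)^\xi$, $\xi=0,1$, is**

$$E=\epsilon_0-2\Delta\epsilon\cos(S+\xi-\eta)\pi,\qquad \Delta\epsilon=\frac{\sum a_im_i}{2\pi|\mathcal I|}>0,\tag{13}$$

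where $\epsilon_0$ is the mean of the two levels. The amplitude is finite and analytic in $\eta$. All $2S$ zeros, including the Kramers zero for half-integer $S$, are therefore simple and come from the cosine alone.

As a check, take one spin $\frac12$ at $\eta=0$. Then $\psi_{0,1}\propto(z-u)^{-1/2}$ and $\mathcal I=1/(2b)$, so that $\Delta\epsilon=ab/(2\pi)$. This agrees with $E_--E_+=2\eta ab$.

We now evaluate $\Delta\epsilon$ for large $S$, assuming that

$$1<a_{\min}\le a_i\le a_{\max},\qquad |\eta|\le\eta_0\sqrt S.\tag{14}$$

The positive constants $c,C$ and all $O$-terms below depend only on $a_{\min}$, $a_{\max}$ and $\eta_0$. We put $M=\sum s_ia_i$. The advantage of (12) is that its ingredients are needed only to algebraic accuracy.

The first step is to show that $|\pm\rangle$ are concentrated near the two easy directions. Work in the $S^x$ basis. Let $k$ be the number of spins with $S_i^x=-\frac12$, and let $\nu=\min(k,n-k)$. For positive coefficients $\rho_i$, let $\rho_\uparrow$ and $\rho_\downarrow$ be their sums over the spins with $S_i^x=\frac12$ and $-\frac12$.

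If $O=\sum\rho_i(S_i^y+iS_i^z)$, the Cauchy–Schwarz inequality on each component of $O\psi$ gives $O^\dagger O\le\rho_\uparrow\rho_\downarrow+\sum_\downarrow\rho_i^2$, and similarly for $OO^\dagger$. Hence

$$\Big(\sum\rho_iS_i^y\Big)^2+\Big(\sum\rho_iS_i^z\Big)^2\le\rho_\uparrow\rho_\downarrow+\tfrac12\sum\rho_i^2.\tag{15}$$

Now $M^2-A^2=a_\uparrow a_\downarrow$, the ratios $b_i/a_i$ are bounded away from $1$, and $2\eta\Gamma\le\tau\Gamma^2+\eta^2/\tau$ for any $\tau>0$. Taking $\tau$ small, we obtain

$$H\ge-M^2+c\,n\nu-Cn.\tag{16}$$

The even and odd combinations of the two fully polarized states give $E_\pm\le-M^2$.

Let $\psi$ be a normalized eigenvector with energy $E\le-M^2+Cn$, and put $f=e^{\tau\nu}$. Summing over configurations, we have

$$\langle f\psi,(H-E)f\psi\rangle=-\tfrac12\sum_{\sigma,\sigma'}\bar\psi_\sigma H_{\sigma\sigma'}\psi_{\sigma'}(f_\sigma-f_{\sigma'})^2 .$$

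The operator $H$ changes $\nu$ by at most $2$. The moduli of its off-diagonal elements are bounded by the elements of $B^2+2|\eta|\sum a_ib_iS_i^y$. By (15), the right side is therefore at most $C\tau^2n\langle f\psi,(\nu+1)f\psi\rangle$. For small $\tau$, comparison with (16) gives $\langle f\psi,(\nu-C)f\psi\rangle\le0$, and thus

$$\|e^{\tau\nu}\psi\|\le C.\tag{17}$$

Since $P$ reverses all $S_i^x$, we have $|\pm\rangle=(\phi_\pm\pm P\phi_\pm)/\sqrt2$ up to $O(e^{-cn})$. Here $\phi_\pm$ is normalized, is supported on $k\le n/4$ and has $\langle k^2\rangle=O(1)$.

Next we regard $\phi_\pm$ as states of bosons $d_i$, with occupation numbers $\hat n_i=\frac12-S_i^x\le1$. A tilde on $Y,Z,B,\Gamma$ indicates that $S_i^y$ and $S_i^z$ are replaced by $\tilde S_i^y=(d_i+d_i^\dagger)/2$ and $\tilde S_i^z=(d_i-d_i^\dagger)/2i$. Define

$$\bar X(u)=\frac12\sum\frac{a_i}{z_i-u},\qquad D(u)=(1-u)\bar X(u),$$

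$$\tilde T(u)=D\bar X-2D\sum\frac{a_i\hat n_i}{z_i-u}-u\tilde Y^2-\tilde Z^2.\tag{18}$$

The coefficient of $1/u$ at infinity is $\tilde H=-M^2+2M\sum a_i\hat n_i-\tilde B^2-2\eta\tilde\Gamma$.

In any normalized state without double occupancy, and for $0\le u\le1$,

$$\langle T\rangle=\langle\tilde T\rangle+O(\langle k^2\rangle),\qquad\langle H\rangle=\langle\tilde H\rangle+O(\langle k^2\rangle).\tag{19}$$

Indeed, the term dropped from $X^2$ or $A^2$ is $O(k^2)$. The doubly occupied part produced by $\tilde Y$, $\tilde Z$ or $\tilde B$ has squared norm $O(\langle k\rangle)$.

The boson problem can be solved explicitly. The $n$ zeros $\zeta_j^2$ of $D$ interlace with its poles:

$$1=\zeta_1<a_1<\zeta_2<\dots<\zeta_n<a_n.$$

Using $\sum a_ib_i^2/(z_i-u)=2(M-D)$, one finds

$$[\tilde H,\tilde Y]=-2i(M\tilde Z+\eta D),\qquad[\tilde H,\tilde Z]=2i(Mu\tilde Y+D\tilde B),\qquad i[\tilde Y,\tilde Z]=D'.\tag{20}$$

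Hence the operators $f_j=(\zeta_j\tilde Y+i\tilde Z)/\sqrt{-2\zeta_jD'}$, taken at $u=\zeta_j^2$, satisfy

$$[\tilde H,f_j]=-2M\zeta_jf_j,\qquad [f_j,f_j^\dagger]=1.$$

Their frequencies are distinct, so they form a complete canonical set.

The rational function $\tilde T/D-\bar X$ tends to $-\eta^2/M$ at infinity and has only simple poles. Its polar part at $z_i$ is $a_i/(z_i-u)$, because $(\tilde S_i^y)^2+(\tilde S_i^z)^2=\hat n_i+\frac12$. At $\zeta_j^2$ we have $-u\tilde Y^2-\tilde Z^2=\zeta_jD'(2f_j^\dagger f_j+1)$. Therefore

$$\tilde T=D\Big[\bar X+U-\sum_j\frac{2\zeta_jf_j^\dagger f_j}{\zeta_j^2-u}\Big],\qquad U=-\frac{\eta^2}M+\sum_j\Big(\frac{a_j}{z_j-u}-\frac{\zeta_j}{\zeta_j^2-u}\Big).\tag{21}$$

In particular $\tilde H=\tilde E+2M\sum\zeta_jf_j^\dagger f_j$, with a vacuum $\Omega$ and a gap $2M$. On $[0,1]$ we have

$$0\le D(\bar X+U)-\tilde T\le C(\tilde H-\tilde E).$$

It remains to show that $\phi_\pm$ are close to $\Omega$. In the canonical variables $Q_i=\sqrt{2/a_i}\,\tilde S_i^y$ and $\Pi_i=\sqrt{2a_i}\,(\tilde S_i^z-\eta b_i/2M)$,

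$$\tilde H=M(\Pi^2+Q\cdot K^2Q)+\text{const},\qquad (K^2)_{ij}=z_i\delta_{ij}-e_ie_j,\qquad e_i=b_i\sqrt{a_i/2M}.$$

The vacuum covariances of $Q$ and $\Pi$ are $K^{-1}/2$ and $K/2$. We have

$$\big[(K^2+\kappa^2)^{-1}\big]_{ij}=\frac{\delta_{ij}}{z_i+\kappa^2}+\frac{e_ie_j}{(z_i+\kappa^2)(z_j+\kappa^2)}\,\frac M{D(-\kappa^2)},\tag{22}$$

and $M/D(-\kappa^2)\le a_{\max}^2$. Now use

$$K^{-1}=\frac2\pi\int_0^\infty(K^2+\kappa^2)^{-1}d\kappa,\qquad K=\frac2\pi\int_0^\infty\big[1-\kappa^2(K^2+\kappa^2)^{-1}\big]d\kappa.$$

They show that all elements of $K^{\pm1}-\mathrm{diag}(a_i^{\pm1})$ are $O(1/n)$. Also $\langle d_i\rangle=O(n^{-1/2})$. By Wick's theorem, a normally ordered product of $r$ boson operators has expectation $O(n^{-r/2})$ in $\Omega$. Thus

$$\langle k^2\rangle_\Omega=O(1),\qquad \sum_i\langle\hat n_i(\hat n_i-1)(k+1)\rangle_\Omega=O(1/n).$$

Let $\chi$ be the part of $\Omega$ with all $\hat n_i\le1$ and $k\le n/4$, and let $\chi'=\Omega-\chi$. The last two estimates give $\langle\chi',(k+1)\chi'\rangle=O(1/n)$. Since $\pm(\tilde H+M^2)\le Cn(k+1)$, we have $\tilde E=-M^2+O(n)$ and

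$$\langle\chi,(\tilde H-\tilde E)\chi\rangle=\langle\chi',(\tilde H-\tilde E)\chi'\rangle=O(1).$$

By (19), the trial states $\chi\pm P\chi$ give $E_\pm\le\tilde E+C$. Applying (19) to $\phi_\pm$ then gives $\langle\tilde H-\tilde E\rangle_{\phi_\pm}=O(1)$. The gap implies $|\langle\Omega,\phi_\pm\rangle|=1-O(1/n)$. The same argument places every other level at least $2M-O(1)$ higher, so $E_\pm$ are the two lowest levels.

Finally, $x=\langle\phi_-,X\phi_+\rangle+O(e^{-cn})=\bar X\langle\phi_-,\phi_+\rangle+O(1)$, and likewise for $\sum a_im_i$. Both quantities are positive. We conclude that, uniformly on $[0,1]$,

$$t_\pm=D(\bar X+U)+O(1),\qquad x=\bar X+O(1),\qquad\sum a_im_i=M+O(1).\tag{23}$$

We can now solve eq. (8). Put $u=v^2$. From here on primes denote $d/dv$, and the equation reads

$$\frac1v\big(v(1-v^2)\psi'\big)'=(4t+1)\psi.$$

Introduce

$$\theta(v)=\frac12\sum\ln\frac{a_i+v}{a_i-v},\qquad D_+(v)=\sqrt M\prod_j\frac{\zeta_j+v}{a_j+v},\tag{24}$$

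so that $\theta'=2\bar X$ and $D=D_+(v)D_+(-v)$. With $I_0$ the modified Bessel function, our comparison function is

$$\Phi=Jh,\qquad J=I_0(\theta)\sqrt{\frac{\theta}{v\theta'}},\qquad h=\frac{\sqrt{\bar X}}{D_+(v)}\,e^{-\eta^2v/M}.\tag{25}$$

It satisfies $\Phi(0)=1$. By interlacing, $D_+'/D_+$ and its derivative are bounded on $[0,1]$, and hence so are $h'/h$ and $h''/h$. Comparison with (21) gives

$$\frac{h'}h=U+\frac{v}{1-v^2}.$$

The function $\theta/n$ is odd, its derivatives are bounded, and $\theta'/n\ge c$. Bessel's equation and the estimate $I_0'/I_0=1-1/(2\theta)+O(\theta^{-1}(1+\theta)^{-1})$ therefore give

$$\frac{(vJ')'}{vJ}=\theta'^2+O(1),\qquad\frac{2J'}J+\frac1v=2\theta'+O(\varrho),\qquad\varrho=1+\frac1{v(1+nv)}.$$

Consequently

$$\frac{(v(1-v^2)\Phi')'}{v\Phi}=(1-v^2)\theta'^2+2\theta'\Big[(1-v^2)\frac{h'}h-v\Big]+O(\varrho)=4D(\bar X+U)+O(\varrho).\tag{26}$$

Write $\psi_0^\pm=\Phi y$ and $\omega=v\Phi^2$. By (23) and (26),

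$$(1-v^2)\,\omega\,y'=\int_0^vr\,\omega\,y\,dv,\qquad y(0)=1,\qquad r=O(\varrho).\tag{27}$$

Up to bounded factors, $\omega$ equals $ve^{2\theta}/(1+nv)$. Therefore

$$\frac1{\omega(v)}\int_0^v\varrho\,\omega\,dv\le C\Big[\frac1n+\frac1{(1+nv)^2}\Big].$$

Gronwall's inequality gives $y=1+O(\ln n/n)$ for $v\le1-1/n$. Beyond this point it gives $|y|\le C[n(1-v)]^{-1/2}$.

On the last interval we integrate from the other end. The left side of (27) tends to $-2W_\pm\Phi(1)$ as $v\to1$, so

$$y'=-\frac{2W_\pm\Phi(1)}{(1-v^2)\,\omega}+O\big([n(1-v)]^{-1/2}\big).$$

Here $|W_\pm|\le1/\pi$ by (11), while $\Phi(1)\ge e^{cn}$. On the whole interval we thus have

$$y=1+\frac{W_\pm}{\Phi(1)}\ln(1-u)+O\Big(\frac{\ln n}n\Big).\tag{28}$$

In particular $\psi_0^\pm=W_\pm\ln(1-u)+\mathcal C_\pm+o(1)$ as $u\to1$, with $\mathcal C_\pm=\Phi(1)[1+O(\ln n/n)]$.

We apply the identity that led to (12) once more, this time to $\psi_0^+$ and $\psi_0^-$. The logarithms cancel at $u=1$, and

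$$\delta\int_0^1x\,\psi_0^+\psi_0^-\,du=W_-\mathcal C_+-W_+\mathcal C_-=W_-(\mathcal C_++\mathcal C_-).\tag{29}$$

By (23) and (28), the integral equals $\int_0^1\theta'\omega\,dv=\frac12\Phi(1)^2$, up to a relative error $O(\ln n/n)$. Hence $\delta=4W_-/\Phi(1)$ and $\Delta\epsilon=M/(\pi\Phi(1))$ to the same accuracy. The cosine has been divided out exactly, so the estimate extends by continuity to the quenching points. From (25),

$$\Phi(1)=\frac{e^{\theta(1)-\eta^2/M}}{2\sqrt\pi\,D_+(1)}\,[1+O(1/n)].$$

To express $D_+(1)$ without the roots $\zeta_j$, we use $\pi^{-1}\int_0^\infty(1+\kappa^2)^{-1}\ln(\zeta^2+\kappa^2)\,d\kappa=\ln(1+\zeta)$. Returning to spins of arbitrary size, we obtain the main result. **Under the assumptions (14), the amplitude in (13) is**

$$\boxed{\;\Delta\epsilon=\frac{2MF}{\sqrt\pi}\,e^{\eta^2/M}\prod_{i=1}^N\Big(\frac{a_i-1}{a_i+1}\Big)^{s_i}\Big[1+O\Big(\frac{\ln S}S\Big)\Big]\;}\tag{30}$$

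**with $M=\sum s_ia_i$ and**

$$\ln F=\frac1\pi\int_0^\infty\frac{d\kappa}{1+\kappa^2}\,\ln\Big[(1+\kappa^2)\sum_{i=1}^N\frac{s_ia_i}{a_i^2+\kappa^2}\Big].\tag{31}$$

The error does not depend on $N$, on the $s_i$ or on the spacing of the $a_i$. No individual spin has to be large. The formula holds, for instance, for $2S$ spins $\frac12$ that are all different. Each spin contributes its own instanton factor, and $F=D_+(1)$ contains the effect of all the spin waves, whose frequencies are $2M\zeta_j$.

For $N=1$ we have $F=2\sqrt{sa}/(1+a)$. At zero field, with the units restored, (30) becomes

$$\Delta\epsilon\simeq\frac4{\sqrt\pi}\,\frac{\sqrt{K_1K_2}\;\lambda^{1/4}s^{3/2}}{1+\sqrt\lambda}\Big(\frac{1-\sqrt\lambda}{1+\sqrt\lambda}\Big)^s.\tag{32}$$

This is the known single-spin value [2, 4]. The expression in [6] has the same exponent, but its prefactor is too large by the factor $[6(1+\sqrt\lambda)/(1-\sqrt\lambda)]^{1/2}$.

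It is customary to describe a particle by projecting its Hamiltonian on the multiplet of maximal total spin. Eq. (30) allows us to test this procedure. Write $a_i=\cosh r_i$ and $b_i=\sinh r_i$, so that the exponential factor in (30) is $\prod\tanh^{2s_i}(r_i/2)$. The projection gives a rigid spin $S$ whose exponential factor is $\tanh^{2S}(\bar r/2)$, up to a bounded multiple. Here $\tanh\bar r=\sum s_ib_i/\sum s_ia_i$, or equivalently $\sum s_i\sinh(r_i-\bar r)=0$. Now

$$\ln\tanh\frac r2\le\ln\tanh\frac{\bar r}2+\frac{\sinh(r-\bar r)}{\sinh\bar r},\tag{33}$$

with equality only at $r=\bar r$. This holds because the right side minus the left side has derivative $\coth r\,\sinh(r-\bar r)/\sinh\bar r$. Multiply (33) at $r=r_i$ by $s_i$ and sum. For any fixed distribution of the $a_i$ that is not concentrated at one value, the rigid spin then overestimates $\Delta\epsilon$ by a factor exponential in $S$.

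The result also covers couplings that are not of product form. For $u\le0$ the off-diagonal elements of $T(u)$ in the $S^z$ basis are non-negative and connect all states of equal parity. Any Hamiltonian $-\sum_l\mu_lT(u_l)$ with $\mu_l>0$ and $u_l\le0$ therefore has the same two lowest parity states $|\pm\rangle$. By (7), its amplitude is given by (30) with the first factor $M$ replaced by $\sum_l\mu_l\bar X(u_l)$.

In conclusion, the cosine law with a nonvanishing amplitude does not require a rigid spin, a tight-binding approximation or a dilute instanton gas. For the particles (1) it holds exactly, and it follows from the monodromy of one second-order equation. The amplitude is given with a controlled error by (30), which contains the single-spin formula as the case $N=1$. The proof relies on the integrability condition that $a_i^2-b_i^2$ be independent of $i$, and makes no claim about generic short-range exchange. Eq. (13) covers all the quenching fields, whereas (30) has been proved only for $|\eta|=O(\sqrt S)$. Its extension to fields of order $S$ and to excited doublets remains open.
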